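\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{theorem*}{Theorem}

\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\nind}{\mathrel{\not\downarrow}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill\dag\medskip}

\title{Forking from few models, without the weak diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

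\begin{abstract}
Assuming $2^{\aleph_0}<2^{\aleph_1}$, Shelah proved that a complete sentence of $L_{\omega_1,\omega}$ with at least one, but fewer than $2^{\aleph_1}$, models of size $\aleph_1$ is $\omega$-stable. We prove this in ZFC whenever the countable model carries an independence relation. The relation is not assumed to have uniqueness or local character. The class is not assumed to have amalgamation or large models, or to omit the order property. From few models in $\aleph_1$ we derive $\omega$-stability, amalgamation in $\aleph_0$, uniqueness and local character, and we show that over models the relation is coheir. In particular, Shelah's dichotomy holds in ZFC for every class whose Baldwin--Laskowski--Shelah rank, computed with imaginaries, is finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classification theory aims to show that a class with few models has a good notion of forking. Outside first order logic, results of this kind have required either set theory or strong assumptions on the class. Boney and Grossberg \cite{BG} took the second route. They showed that coheir is well behaved in an abstract elementary class that has a monster model, is tame and type short, omits an order property, and satisfies an existence and extension axiom $(E)$.

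The first route is older. Building on Keisler \cite{Kei}, Shelah \cite{Sh48,Sh87a} proved that if $2^{\aleph_0}<2^{\aleph_1}$, then a complete $L_{\omega_1,\omega}$-sentence with an uncountable model either is $\omega$-stable or has $2^{\aleph_1}$ models of size $\aleph_1$; see \cite[Chapter 18]{Bal}. The theory of excellent classes starts from this dichotomy. Its proof uses the weak diamond, and for the logic $L(Q)$ this cannot be avoided: under Martin's Axiom and $\neg$CH there is an $\aleph_1$-categorical sentence that is not $\omega$-stable \cite{Sh88}.

Whether the weak diamond is needed for $L_{\omega_1,\omega}$ has been the subject of a long series of papers. The following results are known in ZFC.
\begin{enumerate}
\item With fewer than $2^{\aleph_1}$ models in $\aleph_1$, the pseudo-minimal types are dense \cite{BLS16}, there are only countably many types over the pseudo-closure of a finite set \cite{LaSh}, and an analogue of the $U$-rank is ordinal valued \cite{BLS25}.
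\item An $\aleph_1$-categorical class with a model of size $(2^{\aleph_0})^+$ is $\omega$-stable \cite{BLS24}.
\end{enumerate}
The conclusions in (1) are weaker than $\omega$-stability, and (2) needs both categoricity and a large model. The recent proof of eventual categoricity \cite{OAI} concerns cardinals above a large threshold and does not address $\aleph_1$.

We prove the dichotomy in ZFC from a single structural assumption, which plays the role of $(E)$. As usual, we replace the sentence by the class of atomic models of a countable theory.

\begin{theorem*}[\ref{main}]
Let $K$ be the class of atomic models of a countable complete theory, and suppose that the countable model carries an independence relation $\ind$ (Definition \ref{axioms}). If $K$ has fewer than $2^{\aleph_1}$ models of size $\aleph_1$, then
\begin{enumerate}
\item $K$ is $\omega$-stable;
\item over countable models, $\ind$ is coheir and has local character, extension and uniqueness; and
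\item $K$ has amalgamation in $\aleph_0$.
\end{enumerate}
\end{theorem*}

The other main results are the following.
\begin{itemize}
\item The dichotomy holds for all classes that are finitely ranked with imaginaries. So any counterexample, in any universe of set theory, must have a type of infinite rank; see Corollary \ref{finrank}.
\item If $\ind$ is an independence relation and some type has infinitely many independent amalgams with itself however much the base is enlarged, then there are $2^\lambda$ models in every uncountable $\lambda\le 2^{\aleph_0}$; see Theorem \ref{borel}.
\item In an arbitrary atomic class, a tree of types that is realized along ladders gives $2^{\aleph_1}$ models in $\aleph_1$; see Theorem \ref{ladderthm}.
\end{itemize}

The independence relation is a real hypothesis, and \emph{we do not prove the dichotomy for all complete sentences}. Section \ref{mainsec} explains where it is needed. On the other hand, it is only the amount of independence found in a dense linear order or the random graph. It also holds in classes that fail amalgamation and have no model above the continuum. For such classes, the weak diamond was the only known route from few models to $\omega$-stability.

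The proof divides according to the number of ways in which a type can be amalgamated with itself. If there are always infinitely many, we build a Borel model in which the types of pairs code real numbers. A partition theorem then shows that this information cannot be disguised. If there are finitely many, K\"onig's Lemma supplies enough amalgamation over countable sets to build a tree of types, and this tree codes stationary sets.

Several of the tools come from earlier work. Borel models built by splitting finite approximations appear in Shelah \cite{Sh522} and Baldwin and Laskowski \cite{BaLs}, and Laskowski and Shelah \cite{LaSh} use perfect families of models for non-structure. Coding stationary sets by iterated generic ultrapowers follows Baldwin and Larson \cite{BaLa} and \cite{BLS16}. Trees of ladders are Shelah's method for unsuperstable theories \cite{Shc}, and our invariant is modeled on those used for linear orders by Baumgartner \cite{Bau} and by Ishiu and Moore \cite{IM}.

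Section 2 fixes notation and Section 3 gives the axioms. Sections 4 and 5 prove the two non-structure theorems. Section 6 derives stationarity and local character. Section 7 proves the main theorem and discusses its hypothesis.

\section{Preliminaries}

Throughout, $T$ is a complete theory in a countable language with a countable atomic model $\M$, and $K$ is the class of atomic models of $T$, ordered by elementary substructure. The models of any complete $L_{\omega_1,\omega}$-sentence can be presented in this way \cite[Chapter 6]{Bal}. ``Model'' means member of $K$, and $I(\lambda,K)$ is the number of models of size $\lambda$ up to isomorphism.

We work inside a large saturated structure satisfying $T$. A set is \emph{atomic} if each finite tuple from it has an isolated type. Every countable model is isomorphic to $\M$, and every countable atomic set is contained in a countable model. Tuples are finite, $AB$ means $A\cup B$, and $a\equiv_C b$ means $\tp(a/C)=\tp(b/C)$. In $\M$, all types over a finite set that are isolated are realized, and tuples with the same type over a finite set are conjugate over it.

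\begin{defin}
$S_{at}(M)$ is the set of types $\tp(a/M)$ such that $Ma$ is atomic. $K$ is \emph{$\omega$-stable} iff $S_{at}(M)$ is countable for every countable model $M$.
\end{defin}

A \emph{filtration} of a model of size $\aleph_1$ is a continuous increasing $\omega_1$-chain of countable elementary submodels whose union is the model.

A model of size $\lambda$ has at most $\lambda$ expansions by a given finite set of constants. So, to prove that $I(\lambda,K)=2^\lambda$, we may name finitely many elements. We do this freely.

We use three facts from outside model theory.

\begin{fact}[Blass \cite{Bla}]\label{blass}
Every continuous map from $[2^\omega]^m$ to a finite set takes at most $(m-1)!$ values on $[Q]^m$, for some perfect $Q\subseteq 2^\omega$.
\end{fact}

\begin{fact}[Mycielski; see {\cite[19.1]{Kec}}]\label{myc}
Let $P\subseteq 2^\omega$ be perfect and let $R_i\subseteq P^{m_i}$ be meager for $i<\omega$. There is a perfect $Q\subseteq P$ such that no tuple of distinct elements of $Q$ lies in any $R_i$.
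\end{fact}

\begin{fact}[\cite{BMR}]\label{special}
Under $MA_{\aleph_1}$, every Aronszajn tree is special; that is, it admits a map to $\omega$ that is injective on chains.
\end{fact}

\section{Axioms of an independence relation}

\begin{defin}\label{axioms}
An \emph{independence relation} is a ternary relation $A\ind_C B$ on the finite subsets of $\M$ with the following properties.
\begin{enumerate}
\item[$(I)$] {\bf Invariance.} The relation is preserved by $\Aut(\M)$.
\item[$(S)$] {\bf Symmetry.} $A\ind_C B$ iff $B\ind_C A$.
\item[$(T)$] {\bf Transitivity and monotonicity.} $A\ind_C BD$ iff $A\ind_C B$ and $A\ind_{CB}D$.
\item[$(E)$] {\bf Existence and extension.} For all $A,B,C$, there is $A'\equiv_C A$ with $A'\ind_C B$.
\item[$(A)$] {\bf Anti-reflexivity.} Let $\sim$ be an $\Aut(\M/C)$-invariant equivalence relation on the realizations of a type over $C$. If $b\sim b'$ and $b\ind_C b'$, then the class of $b$ meets every $M\prec\M$ that contains $C$.
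\end{enumerate}
\end{defin}

These are the finitary axioms of a strict independence relation in the sense of Adler \cite{Adl}, without local character. Axiom $(A)$ says that an imaginary that is independent from itself over $C$ belongs to every model containing $C$.

By $(I)$, whether $A\ind_C B$ holds depends only on the type of $ABC$, so the relation makes sense in every atomic set. For infinite $X$, we write $A\ind_C X$ iff $A\ind_C B$ for every finite $B\subseteq X$. We omit $C$ when it is empty. By $(E)$ and $(I)$ we always have $A\ind_C C$. Hence, by $(T)$, adding elements of $C$ to either side of $A\ind_C B$ does not affect it. Naming finitely many constants preserves the axioms. We use $(I)$, $(S)$ and $(T)$ without comment.

\begin{hypothesis}
Except in Section \ref{laddersec} and Corollary \ref{finrank}, $\ind$ is a fixed independence relation.
\end{hypothesis}

\begin{defin}
Let $C$ be finite. The type $\tp(a/C)$ is \emph{stationary} iff, for every finite $B$, any two of its realizations that are independent from $B$ over $C$ have the same type over $BC$.
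\end{defin}

A stationary type over $C$ has a unique independent extension to any atomic set containing $C$. We call this its \emph{free extension}. Its restrictions to finite supersets of $C$ are again stationary.

\begin{lemma}\label{add}
Let $X$ be a countable atomic set, let $C\subseteq X$ be finite, and let $Cb$ be atomic. There is $b'\equiv_C b$ such that $Xb'$ is atomic and $b'\ind_C X$.
\end{lemma}

\pf Write $X$ as the union of finite sets $C=X_0\subseteq X_1\subseteq\cdots$. By $(E)$, we can extend $\tp(b/C)$ successively to isolated types over the $X_n$, each time keeping the realization independent from $X_{n+1}$ over $X_n$. Let $b'$ realize the union. \done

The next lemma is the usual calculation with independent systems \cite[Chapter XII]{Shc}.

\begin{lemma}\label{closed}
Let $a_0,\dots,a_k$ be tuples. Let $d(l)\subseteq\{0,\dots,l-1\}$ be such that $a_l\ind_{a_{d(l)}}a_{<l}$ for each $l$. Call a set $\mathcal A$ of indices \emph{closed} iff $d(l)\subseteq\mathcal A$ for all $l\in\mathcal A$. If $\mathcal A$ and $\mathcal B$ are closed, then $a_{\mathcal A}\ind_{a_{\mathcal A\cap\mathcal B}}a_{\mathcal B}$.
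\end{lemma}

\pf We use induction on the largest index $l$ in $\mathcal A\cup\mathcal B$. Put $\mathcal A'=\mathcal A\setminus\{l\}$, $\mathcal B'=\mathcal B\setminus\{l\}$ and $\mathcal C=\mathcal A'\cap\mathcal B'$. By induction, $a_{\mathcal A'}\ind_{a_{\mathcal C}}a_{\mathcal B'}$. By symmetry, we may assume that $l\in\mathcal B$. Then $d(l)\subseteq\mathcal B'$, so $a_l\ind_{a_{\mathcal B'}}a_{\mathcal A'}$, and hence $a_{\mathcal A'}\ind_{a_{\mathcal C}}a_{\mathcal B}$. If $l\notin\mathcal A$, this is the conclusion. If $l\in\mathcal A$, move $a_l$ into the base. \done

\section{Counting amalgams}

\begin{defin}
The relation $\ind$ has \emph{property $(F)$} iff, for every tuple $y$ and finite $C$ in $\M$, there is a finite $B\supseteq C$ such that $y\ind_C B$ and the set
\[
\{\tp(yy'/C)\ :\ y'\equiv_B y \text{ and } y'\ind_C By\}
\]
is finite.
\end{defin}

\begin{theorem}\label{borel}
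If $(F)$ fails, then $I(\lambda,K)=2^\lambda$ whenever $\aleph_1\le\lambda\le 2^{\aleph_0}$.
\end{theorem}

The proof takes up the rest of this section. After naming $C$, we have a tuple $y$ with the following property:
\begin{enumerate}
\item[$(*)$] for every finite $B$ with $y\ind B$, there are infinitely many types $\tp(y,y')$ such that $y'\equiv_B y$ and $y'\ind By$.
\end{enumerate}
We build a model $N_X$ for each nonempty $X\subseteq 2^\omega$. Then we find a perfect set on which $N_X$ determines $X$ up to a countable set.

\medskip
\noindent{\bf Systems.} A \emph{system} on a finite set $J$ is a finite sequence of tuples $a_l$ from $\M$, called its members, with nonempty \emph{supports} $s_l\subseteq J$, such that
\[
a_l\ind_{a_{d(l)}}a_{<l},\qquad\text{where } d(l)=\{j<l: s_j\subseteq s_l\}.
\]
We also require that, for each $i\in J$, one member $y_i\equiv y$ with support $\{i\}$ is singled out. We write $F$ both for a system and for the union of its members. Let $Z_i$ be the union of the members whose support omits $i$. By Lemma \ref{closed}, $y_i\ind Z_i$.

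There are two ways to enlarge a system. The first is to \emph{add a witness}. Suppose a consistent formula has its parameters in members whose supports have union $s\neq\emptyset$. By $(E)$, it has a solution that is independent from $F$ over the members supported in $s$. Append this solution, with support $s$.

The second is to \emph{split} an index $i$. Suppose that $y'\equiv_{Z_i}y_i$ and $y'\ind Z_iy_i$. Moving $y'$ over $Z_iy_i$ by $(E)$, we may assume that $y'\ind_{Z_i}F$. By $(E)$ over $Z_iy'$, there is $\pi\in\Aut(\M/Z_i)$ with $\pi(y_i)=y'$ and $\pi(F)\ind_{Z_i}F$. Rename $i$ as $i0$. Then append, in order, the tuples $\pi(a_l)$ for which $i\in s_l$, and give each the support obtained from $s_l$ by replacing $i$ with a new index $i1$. Put $y_{i0}=y_i$ and $y_{i1}=y'$.

\begin{claim}
Splitting produces a system.
\end{claim}

\pf Let $i\in s_l$. The sets $d(l)\cup\{l\}$ and $\{j: j<l\text{ or }i\notin s_j\}$ are closed, with intersection $d(l)$. So $a_l\ind_{a_{d(l)}}Z_ia_{<l}$ by Lemma \ref{closed}. Apply $\pi$ and use $\pi(F)\ind_{Z_i}F$ to get
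\[
\pi(a_l)\ind_{\pi(a_{d(l)})}F\,\pi(a_{<l}).
\]
The set $\pi(a_{d(l)})$ consists of members that precede $\pi(a_l)$ and whose supports are contained in its support. So the required independence follows by enlarging the base. \done

\noindent{\bf The models.} We construct systems $F_n$ on $2^n$. The only member of $F_0$ is $y$. Given $F_n$, first add witnesses for all consistent instances of the first $n$ formulas with parameters in $F_n$. Here an instance is taken once for each way of choosing members that contain its parameters. Then split the indices $t\in 2^n$ one after another, to obtain $F_{n+1}$.

By $(*)$, when $t$ is split we can choose $q_t=\tp(y_{t0},y_{t1})$ so that $y_{t0}\ne y_{t1}$, and so that neither $q_t$ nor its reverse has been used before.

Let $h:2^n\to 2^{n+1}$ satisfy $h(t)\supseteq t$ for all $t$. At the splitting of $t$, take the identity if $h(t)=t0$ and take $\pi$ if $h(t)=t1$. The composition is an elementary map into $F_{n+1}$. It sends a member with support $s$ to a member with support $h[s]$, and this image depends only on $h\rest s$.

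A \emph{term} $\sigma$ is a tuple of entries of specified members of some $F_n$, together with a nonempty list $t_1,\dots,t_k$ of distinct elements of $2^n$ that includes the supports of those members. There are countably many terms. Given $\bar\nu\in(2^\omega)^k$ with $\nu_j\supseteq t_j$, we can follow the maps above along $\bar\nu$ to get a tuple $\sigma^m(\bar\nu)$ in $F_m$ for every $m\geq n$.

Consider finitely many pairs $(\sigma,\bar\nu)$. Once $m$ is large enough to separate the distinct reals involved, a single map $h$ carries all the $\sigma^m(\bar\nu)$ to the $\sigma^{m+1}(\bar\nu)$. So their joint type is eventually constant. By compactness, there are tuples $\sigma(\bar\nu)$ that realize all these eventual types, and they form an atomic set. If the pattern of equalities among the reals is fixed, then the joint type of finitely many $\sigma(\bar\nu)$ is a locally constant function of the reals.

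For nonempty $X\subseteq 2^\omega$, let $N_X$ be the set of entries of the tuples $\sigma(\bar\nu)$ with $\bar\nu$ from $X$. Every tuple from $N_X$ has the form $\sigma(\bar\nu)$ with $\bar\nu$ from $X$. Witnesses were added without enlarging supports, so $N_X$ is a model by the Tarski--Vaught test.

Let $y_\eta$ be the value at $\eta$ of the term $y$ of $F_0$. Suppose that $\eta\neq\nu$ have longest common initial segment $t$. Then $\tp(y_\eta,y_\nu)$ is $q_t$ or its reverse. In particular, $\|N_X\|=|X|$ for infinite $X$. For tuples $u,v$, put $\col(u,v)=t$ if $\tp(u,v)$ is $q_t$ or its reverse, and leave it undefined otherwise. Thus
\[
\col(y_\eta,y_\nu)=\eta\wedge\nu .
\]

\noindent{\bf Thinning out.} An isomorphism may send $y_\eta$ to a term in several other reals. We now arrange that such a term can imitate only finitely many $y_\eta$. Put $b_k=2^k(2k-1)!$.

\begin{claim}\label{polar}
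Let $P_1,\dots,P_k$ be perfect sets. Let $g$ be a continuous function with finite range, defined on the pairs $(\bar\nu,\bar\nu')$ with $\nu_j\neq\nu'_j$ in $P_j$ for all $j$. Then the $P_j$ can be shrunk to perfect sets on which $g$ takes at most $b_k$ values.
\end{claim}

\pf Fix homeomorphisms $h_j:2^\omega\to P_j$. Color $x_1<x_1'<\dots<x_k<x_k'$ by the list of the values of $g$ at the $2^k$ pairs $(\bar\nu,\bar\nu')$ with $\{\nu_j,\nu_j'\}=\{h_j(x_j),h_j(x_j')\}$. Take $Q$ from Fact \ref{blass}, choose perfect sets $Q_1<\dots<Q_k$ inside $Q$, and replace $P_j$ by $h_j[Q_j]$. \done

Enumerate the pairs $(\sigma,w)$, where $\sigma$ is a term in $k$ reals and $w\subseteq\{1,\dots,k\}$. Given $\bar\nu$ and $\bar\nu'$, let $\bar\nu^w$ agree with $\bar\nu'$ on $w$ and with $\bar\nu$ elsewhere. Define $g^n_{\sigma,w}(\bar\nu,\bar\nu')$ to be the first $n$ digits of $\col(\sigma(\bar\nu),\sigma(\bar\nu^w))$. If this color is undefined or has length less than $n$, give $g^n_{\sigma,w}$ a fixed dummy value.

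We choose perfect sets $P_\rho$ for $\rho\in 2^{<\omega}$ by induction on the length $n$ of $\rho$, so that:
\begin{enumerate}
\item $P_{\rho0}$ and $P_{\rho1}$ are disjoint subsets of $P_\rho$;
\item all elements of $P_\rho$ have the same first $n$ digits; and
\item if $(\sigma,w)$ is among the first $n$ pairs, $\rho_1,\dots,\rho_k\in2^n$ are distinct, and $\sigma$ is defined on $\prod_jP_{\rho_j}$, then $g^n_{\sigma,w}$ takes at most $b_k$ values on the pairs with $\nu_j\ne\nu_j'$ in $P_{\rho_j}$.
\end{enumerate}
At each level, (3) needs finitely many applications of Claim \ref{polar}. Let $V(\sigma,w,\bar\rho)$ be the set of values in (3), and let $P=\bigcap_n\bigcup_{\rho\in2^n}P_\rho$. This set is perfect.

For $\bar\nu$ from $P$ in the domain of $\sigma$, let $\bar\rho_n$ list the pieces at level $n$ that contain the $\nu_j$. Put
\[
\Lambda_{\sigma,w}(\bar\nu)=\{\eta\in P:\ \eta\rest n\in V(\sigma,w,\bar\rho_n)\text{ for all sufficiently large }n\}.
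\]
This set has at most $b_k$ elements. The relation $\eta\in\Lambda_{\sigma,w}(\bar\nu)$ is Borel, so it is meager in $P^{k+1}$ by the Kuratowski--Ulam theorem. By Fact \ref{myc}, there is a perfect $Q\subseteq P$ such that $\eta\notin\Lambda_{\sigma,w}(\bar\nu)$ for all $(\sigma,w)$ and all distinct $\eta,\nu_1,\dots,\nu_k\in Q$.

\begin{claim}
If $X,X'\subseteq Q$ and $N_X\cong N_{X'}$, then $X\setminus X'$ is countable.
\end{claim}

\pf Suppose not, and let $f$ be an isomorphism. For $\eta\in X\setminus X'$, write $f(y_\eta)=\sigma_\eta(\bar\nu_\eta)$ with $\bar\nu_\eta$ from $X'$. Pass to an uncountable set $Y$ of these $\eta$ on which $\sigma_\eta$ is a fixed term $\sigma$, and on which each coordinate of $\bar\nu_\eta$ is either constant or injective. Let $w$ be the set of injective coordinates.

The uncountable set $\{(\eta,\bar\nu_\eta):\eta\in Y\}$ has a point $(\eta,\bar\nu_\eta)$ that is not isolated in it. Let $n$ be large. Choose $\xi\in Y\setminus\{\eta\}$ such that $\xi\rest n=\eta\rest n$, and such that the coordinates of $\bar\nu_\xi$ lie in the same pieces at level $n$ as those of $\bar\nu_\eta$. Then
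\[
\col(\sigma(\bar\nu_\eta),\sigma(\bar\nu_\xi))=\col(y_\eta,y_\xi)=\eta\wedge\xi ,
\]
so $\eta\rest n\in V(\sigma,w,\bar\rho_n)$. Hence $\eta\in\Lambda_{\sigma,w}(\bar\nu_\eta)$. Since $\eta\notin X'$, this contradicts the choice of $Q$. \done

Finally, take $\lambda$ disjoint subsets of $Q$, each of size $\aleph_1$. The unions of $\lambda$ many of them give $2^\lambda$ non-isomorphic models of size $\lambda$. This proves Theorem \ref{borel}. \done

\section{Trees of types}\label{laddersec}

In this section, $K$ is an arbitrary atomic class; no independence relation is used.

\begin{defin}\label{ladderdef}
A \emph{ladder tree} consists of
\begin{itemize}
\item a model $N$ of size $\aleph_1$ with a filtration $\langle M_i:i<\omega_1\rangle$;
\item complete types $p_\eta(x)$ over $N$, one for each finite increasing sequence $\eta$ of countable ordinals; and
\item for each limit $i<\omega_1$, an increasing $\omega$-sequence $\eta_i$ cofinal in $i$ and a tuple $u_i$ from $N$,
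\end{itemize}
such that
\begin{enumerate}
\item $p_\eta\rest M_{j+1}\neq p_{\eta^\frown j}\rest M_{j+1}$ whenever $\eta^\frown j$ is increasing; and
\item $u_i$ realizes $p_{\eta_i\rest n}\rest M_{\eta_i(n)}$ for all limit $i$ and all $n<\omega$.
\end{enumerate}
\end{defin}

\begin{theorem}\label{ladderthm}
If $K$ has a ladder tree, then $I(\aleph_1,K)=2^{\aleph_1}$.
\end{theorem}

We build a model $N^S$ for each $S\subseteq\omega_1$. The difficulty is that we have no control over the other types realized in $N$. The following invariant is designed so that no such control is needed.

\begin{defin}
Fix a model with a filtration $\langle N_\alpha:\alpha<\omega_1\rangle$. Let $E\subseteq\omega_1$ be stationary, and let $\langle v_\delta:\delta\in E\rangle$ be a family of tuples of the same length from the model. The family is
\begin{itemize}
\item \emph{separated} iff, for some $\alpha$, the types $\tp(v_\delta/N_\alpha)$ are pairwise distinct;
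\item \emph{coherent} iff $v_\delta\equiv_{N_\delta}v_\epsilon$ for all $\delta<\epsilon$ in $E$;
\item \emph{branchless} iff there is no complete type $p$ over the model such that each $p\rest N_\alpha$ is realized by some $v_\delta$ with $\delta\geq\alpha$.
\end{itemize}
The family is \emph{canonical} iff it has at least one of these three properties.
\end{defin}

\noindent{\bf The models.} Take a countable elementary substructure, containing $T$ and the ladder tree, of some $V_\theta$ that satisfies enough of ZFC. Collapse it, and pass to a ccc generic extension $\HH_0$ that satisfies $MA_{\aleph_1}$. The collapsed ladder tree is still a ladder tree in $\HH_0$.

Given $S\subseteq\omega_1$, we define a continuous elementary chain $\langle\HH_\alpha:\alpha<\omega_1\rangle$ of countable, possibly ill-founded, $\omega$-models. At stage $\alpha$, call a subset of $\omega_1$ in $\HH_\alpha$ \emph{positive} iff $\HH_\alpha$ considers it
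\begin{itemize}
\item stationary, if $\alpha\in S$;
\item uncountable, if $\alpha\notin S$.
\end{itemize}
Let $U_\alpha$ be a filter of positive sets that is generic over $\HH_\alpha$. Let $\HH_{\alpha+1}$ be the ultrapower of $\HH_\alpha$ by $U_\alpha$, formed with the functions in $\HH_\alpha$. Let $\HH$ be the union of the chain.

A function from a positive set to a countable set is constant on a positive subset. So sets that are countable in $\HH_\alpha$ gain no new elements. Let $I_\alpha$ be the set of countable ordinals of $\HH_\alpha$, and let $I=\bigcup_\alpha I_\alpha$. Then each $I_\alpha$ is a proper initial segment of $I_{\alpha+1}$.

We keep the names $N$, $M_i$, $p_\eta$, $\eta_i$ and $u_i$ for the ladder tree of $\HH$. Let $N^S$ be the structure $N$ of $\HH$, viewed from outside. Since $\HH$ is an $\omega$-model, it computes satisfaction correctly, and $N^S\in K$. The sets
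\[
N_\alpha=N^S\cap\HH_\alpha=\bigcup_{i\in I_\alpha}M_i
\]
form a filtration of $N^S$. We record three further observations.
\begin{enumerate}
\item[(a)] If $\delta\in S$, then the class $i_\delta$ of the identity function is the least element of $I\setminus I_\delta$, and it is a limit ordinal. This is Fodor's Lemma in $\HH_\delta$.
\item[(b)] If $\delta\notin S$, then $I\setminus I_\delta$ has no least element. To see this, let $g$ represent a new ordinal. Then $g$ is unbounded on each set in $U_\delta$. Any set on which $g$ is unbounded contains a set $\{\xi_j:j<\omega_1\}$, increasingly enumerated, with $g(\xi_j)>j$ for all $j$. By genericity, $U_\delta$ contains such a set, and $\xi_j\mapsto j$ represents a smaller new ordinal.
\item[(c)] In $\HH_\alpha$, any function on a positive set is constant or injective on a positive subset. This is clear for uncountable sets. For stationary sets, send each point to the least point of its fiber and apply Fodor's Lemma.
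\end{enumerate}

For limit $\delta$, each element of $\HH_\delta$ belongs to one of the earlier countable models $\HH_\alpha$. So if we choose an element of $\HH_\delta$ for each $\delta$ in a stationary set, then stationarily many of the choices are equal. We refer to this as \emph{pressing down}.

\begin{lemma}\label{onS}
If $E\subseteq S$ is stationary, then $\langle u_{i_\delta}:\delta\in E\rangle$ is not canonical.
\end{lemma}

\pf Write $u^\delta$ for $u_{i_\delta}$ and $\eta^\delta$ for $\eta_{i_\delta}$. By (a), $\eta^\delta$ is cofinal in $I_\delta$. By Definition \ref{ladderdef}(2),
\begin{equation}\label{realize}
\text{if }\eta^\delta(n)\notin I_\alpha,\text{ then }u^\delta\text{ realizes }p_{\eta^\delta\rest n}\rest N_\alpha .
\end{equation}

\emph{The family is not separated.} Fix $\alpha$. For each $\delta>\alpha$ in $E$, choose $n$ with $\eta^\delta(n)\notin I_\alpha$. By pressing down, two of the sequences $\eta^\delta\rest n$ are equal. By (\ref{realize}), the corresponding tuples have the same type over $N_\alpha$.

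\emph{The family is not coherent.} Let $\delta<\epsilon$ be in $E$. Let $\eta$ be the longest common initial segment of $\eta^\delta$ and $\eta^\epsilon$, and let $j$ be the smaller of their next values. Then $j+1\in I_\delta$. Over $M_{j+1}$, one of $u^\delta$ and $u^\epsilon$ realizes $p_{\eta^\frown j}$ and the other realizes $p_\eta$. These types differ over $M_{j+1}$, and $M_{j+1}\subseteq N_\delta$.

\emph{The family is not branchless.} The values of the $\eta^\delta$ are unbounded in $I$, so the tree of their finite initial segments is uncountable. Hence some node $\eta$ of this tree has uncountably many immediate successors. For every $\alpha$, there are then $\delta\in E$ and $n$ with $\eta^\delta\rest n=\eta$ and $\eta^\delta(n)\notin I_\alpha$. Necessarily $\delta>\alpha$. By (\ref{realize}), $p_\eta$ witnesses that the family is not branchless. \done

\begin{lemma}\label{offS}
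If $E$ is stationary and disjoint from $S$, then every family $\langle v_\delta:\delta\in E\rangle$ in $N^S$ has a canonical subfamily indexed by a stationary set.
\end{lemma}

\pf Intersecting with a club, we may assume that each $\delta\in E$ is a limit ordinal and that $v_\delta$ lies in $N_\epsilon$ whenever $\delta<\epsilon$ are in $E$.

Suppose that, for stationarily many $\delta\in E$, there is $\alpha<\delta$ such that $\tp(v_\delta/N_\alpha)$ is not realized in $N_\delta$. By Fodor's Lemma we can fix $\alpha$, and the resulting subfamily is separated. So we may assume that, for every $\delta\in E$,
\begin{equation}\label{old}
\tp(v_\delta/M_j)\text{ is realized in }N_\delta\text{ for all }j\in I_\delta .
\end{equation}
Fix $\delta\in E$ for now.

\begin{claim}
Some tuple $v$ from $N_{\delta+1}$ realizes $\tp(v_\delta/N_\delta)$.
\end{claim}

\pf Let $\beta$ be least such that there are $i\in I_\beta\setminus I_\delta$ and $v$ from $N_\beta$ with $v\equiv_{M_i}v_\delta$. Such a $\beta$ exists, since $v=v_\delta$ works for large $\beta$. It is a successor $\gamma+1$ with $\gamma\geq\delta$. Since $N_\delta\subseteq M_i$, it is enough to show that $\gamma=\delta$.

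Suppose that $\gamma>\delta$. Lowering $i$ if necessary, we may assume that $i\in I_\gamma\setminus I_\delta$. Let $f\in\HH_\gamma$ represent $v$, and put $g_j(\xi)=\tp(f(\xi)/M_j)$. In $\HH_\gamma$, consider the positive sets $A$ for which there is $j(A)\le i+1$ such that
\begin{itemize}
\item for $j<j(A)$, the function $g_j$ is not injective on any positive subset of $A$; and
\item if $j(A)\leq i$, then $g_{j(A)}$ is injective on $A$.
\end{itemize}
These sets are dense: below a given positive set, take the least $j\leq i$ for which $g_j$ is injective on some positive subset, if there is one. So $U_\gamma$ contains such a set $A$.

Let $j<j(A)$. By (c) and genericity, $g_j$ is constant on a set in $U_\gamma$. So $\tp(v/M_j)$ is realized in $N_\gamma$, and the minimality of $\beta$ gives $j\in I_\delta$. It follows that $j(A)\le i$, and by (b), that $j(A)\in I_\delta$. But $g_{j(A)}$ is injective on $A$, so $\tp(v/M_{j(A)})$ is not realized in $N_\gamma$. This contradicts (\ref{old}). \done

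Now let $f\in\HH_\delta$ represent the tuple $v$ given by the claim, and define $g_j$ as before, for $j\in I_\delta$. By (\ref{old}), no $g_j$ is injective on a set in $U_\delta$. By genericity, there is $A_0\in U_\delta$ such that no $g_j$ is injective on an uncountable subset of $A_0$. Thus each $g_j$ has countable range on $A_0$.

Work in $\HH_\delta$. For uncountable $A\subseteq A_0$, let $\mathcal T_A$ be the tree whose $j$th level consists of the values that $g_j$ takes uncountably often on $A$, ordered by restriction. Its levels are countable and nonempty. For each $j$, we have $g_j(\xi)\in\mathcal T_A$ for all but countably many $\xi\in A$.

If $\mathcal T_A$ has no cofinal branch, then it is special by Fact \ref{special}. If it has one, let $p$ be the union of the branch. Choose an increasing sequence $\langle\xi_j:j<\omega_1\rangle$ from $A$ with $g_j(\xi_j)=p\rest M_j$. On the set of the $\xi_j$, each $g_j$ is equal to $p\rest M_j$ with only countably many exceptions.

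By genericity, one of the following therefore holds.
\begin{enumerate}
\item[(i)] There is a type $p\in\HH_\delta$ over $N$ such that $\tp(v_\delta/M_j)=p\rest M_j$ for all $j\in I_\delta$.
\item[(ii)] There is a tree $\mathcal T\in\HH_\delta$, special in $\HH_\delta$, such that $\tp(v_\delta/M_j)$ lies on the $j$th level of $\mathcal T$ for all $j\in I_\delta$.
\end{enumerate}

Now let $\delta$ vary, and press down to obtain the same $p$ or the same $\mathcal T$ on a stationary set. In case (i), the subfamily is coherent. In case (ii), it is branchless. Otherwise, the witnessing type would give a chain in $\mathcal T$ indexed by the uncountable set $I$, whereas $\HH$ contains a map from $\mathcal T$ to $\omega$ that is injective on chains. \done

\noindent{\bf Proof of Theorem \ref{ladderthm}:} Suppose that $f:N^S\to N^{S'}$ is an isomorphism and that $S\setminus S'$ is stationary. There is a club $D$ such that, for $\delta\in D$, the map $f$ sends the $\delta$th model of one filtration onto the $\delta$th model of the other. For families indexed by subsets of $D$, each of the three canonical properties is preserved by $f$ and by $f^{-1}$.

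Apply Lemma \ref{offS} in $N^{S'}$ to $\langle f(u_{i_\delta}):\delta\in D\cap S\setminus S'\rangle$. Pulling the resulting subfamily back to $N^S$ contradicts Lemma \ref{onS}. Hence $N^S\cong N^{S'}$ implies that $S$ and $S'$ agree on a club, and there are $2^{\aleph_1}$ subsets of $\omega_1$ no two of which do. \done

\section{Getting stationarity and local character}

We return to the independence relation $\ind$ and construct two ladder trees. The first needs a way to duplicate a tuple over an infinite set. This is where $(F)$ replaces amalgamation.

\begin{lemma}\label{twin}
Assume $(F)$. Let $Xy$ be a countable atomic set with $y\ind X$. Then there is $y'\equiv_X y$ such that $Xyy'$ is atomic and $y'\ind Xy$.
\end{lemma}

\pf Let $C\subseteq X$ be finite, and take $B$ as in $(F)$ for $y$ and $C$. By Lemma \ref{add}, we may assume that $XyB$ is atomic and that $B\ind_{Cy}X$. Since $B\ind_C y$, we get $B\ind_C Xy$, and so $y\ind XB$. Thus we can add $B$ to $X$ and keep the hypotheses.

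Repeating this $\omega$ times, we may assume that $X$ is the union of finite sets $C_0\subseteq C_1\subseteq\cdots$ such that $C_{n+1}$ contains a set $B$ as in $(F)$ for $y$ and $C_n$. Let
\[
\Sigma_n=\{\tp(yy'/C_n)\ :\ y'\equiv_{C_{n+1}}y\text{ and }y'\ind C_{n+1}y\}.
\]
Each $\Sigma_n$ is a finite set of isolated types. It is nonempty by $(E)$, and restriction maps $\Sigma_{n+1}$ into $\Sigma_n$. By K\"onig's Lemma, there is an increasing sequence of types with one member in each $\Sigma_n$. Its union gives $y'$. \done

\begin{lemma}\label{separate}
Suppose that there is no finite $B$ such that $y\ind B$ and $\tp(y/B)$ is stationary. If $y'\equiv y$ and $y'\ind y$, then there is a finite $B$ with $yy'\ind B$ and $y\not\equiv_B y'$.
\end{lemma}

\pf Suppose that there is no such $B$. We show that $\tp(y/y')$ is stationary, which contradicts the hypothesis.

Let $B\supseteq y'$ be finite, and let $y_1$ and $y_2$ realize $\tp(y/y')$, each independent from $B$ over $y'$. Then $y_1\ind B$ and $y_2\ind B$. Choose a third realization $y_3$ with $y_3\ind By_1y_2$. By symmetry, it is enough to show that $y_1\equiv_B y_3$.

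We have $y_1y_3\ind B$, and in particular $y'\ind y_1y_3$. By $(E)$, choose $v\equiv_{y_1y_3}y'$ with $v\ind_{y_1y_3}B$. Then $vy_1y_3\ind B$. Both $(y_1,v)$ and $(y_3,v)$ have the same type as $(y,y')$. By our assumption, $y_1\equiv_B v\equiv_B y_3$. \done

\begin{theorem}\label{stat}
Suppose that $I(\aleph_1,K)<2^{\aleph_1}$. For every tuple $y$ and finite $C$, there is a finite $B\supseteq C$ such that $y\ind_C B$ and $\tp(y/B)$ is stationary.
\end{theorem}

\pf By Theorem \ref{borel}, $(F)$ holds. Suppose that the conclusion fails for $y$ and $C$, and name $C$. We construct a ladder tree, contradicting Theorem \ref{ladderthm}. Fix increasing sequences $\eta_i$ cofinal in the countable limit ordinals $i$.

At each moment of the construction we have a countable atomic set $X$. It is the union of a \emph{model part} and of tuples $y_\eta\equiv y$. We maintain the following condition:
\begin{enumerate}
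\item[$(**)$] each $y_\eta$ is independent, over $\emptyset$, from the union of the model part and the other $y_\nu$.
\end{enumerate}
This condition survives unions of chains. It survives adding a new $y_\eta$ with $y_\eta\ind X$. It also survives adding to the model part a tuple $z$ with $z\ind_D X$, where $D$ is a finite subset of the model part. So, by Lemma \ref{add}, we can always enlarge the model part to a model by adding witnesses in this way.

Begin with $y_\emptyset=y$ and a countable model $M_0$ with $y\ind M_0$. At the start of stage $i$, the model part is $M_i$, and $y_\eta$ has been defined for the sequences $\eta$ of ordinals below $i$. At limits we take unions. Stage $i$ has four steps.

\begin{enumerate}
\item If $i$ is a limit, add to the model part a tuple $u_i$ whose type over $X$ is the limit of the types of the $y_{\eta_i\rest n}$. We check below that this makes sense and that $u_i\ind X$.
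\item Consider in turn each finite increasing sequence $\eta$ of ordinals below $i$. By $(**)$ and Lemma \ref{twin}, add a tuple $y_{\eta^\frown i}$ that is independent from the current $X$ and has the same type as $y_\eta$ over the model part and all the other $y_\nu$.
\item For each such $\eta$, Lemma \ref{separate} gives a finite $B$ with $B\ind y_\eta y_{\eta^\frown i}$ and $y_\eta\not\equiv_B y_{\eta^\frown i}$. By Lemma \ref{add}, we may choose $B$ independent from the current $X$ over $y_\eta y_{\eta^\frown i}$. Then $B\ind X$. Add $B$ to the model part.
\item Enlarge the model part to a countable model $M_{i+1}$.
\end{enumerate}

To justify step (1), let $D$ consist of a finite subset of $M_i$ and finitely many of the $y_\nu$. For large $n$, all of $D$ is present before stage $\eta_i(n)$, and $y_{\eta_i\rest n}$ is not one of the chosen $y_\nu$. By step (2) of that stage, $y_{\eta_i\rest(n+1)}\equiv_D y_{\eta_i\rest n}$. So the type of $y_{\eta_i\rest n}$ over $D$ is eventually constant. The eventual type is isolated, and by $(**)$ its realizations are independent from $D$. Hence $u_i$ exists, $Xu_i$ is atomic, and $u_i\ind X$. The same argument shows that $u_i$ has the same type as $y_{\eta_i\rest n}$ over $M_{\eta_i(n)}$, for every $n$.

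Let $N=\bigcup_iM_i$ and $p_\eta=\tp(y_\eta/N)$. Steps (2) and (3) show that $M_{i+1}\ne M_i$, so $N$ has size $\aleph_1$. Step (3) gives condition (1) of Definition \ref{ladderdef}, and we have just checked condition (2). \done

\begin{theorem}\label{local}
Suppose that $I(\aleph_1,K)<2^{\aleph_1}$. If $Xa$ is a countable atomic set, then $a\ind_C X$ for some finite $C\subseteq X$.
\end{theorem}

\pf Otherwise there are finite sets $C_0\subseteq C_1\subseteq\cdots$ in $X$ with $a\nind_{C_n}C_{n+1}$ for all $n$.

We first make each $\tp(a/C_n)$ stationary. By Theorem \ref{stat} and Lemma \ref{add}, choose finite sets $B_n$ in turn, keeping the whole set atomic, so that
\[
a\ind_{C_nB_{<n}}B_n,\qquad B_n\ind_{aC_nB_{<n}}X,\qquad \tp(a/C_nB_{\le n})\text{ is stationary}.
\]
Then $B_n\ind_{C_nB_{<n}}Xa$ for every $n$. It follows that $a\ind_{C_n}B_{\le n}$, and hence that $a\nind_{C_nB_{\leq n}}C_{n+1}$. So we may replace $C_n$ by $C_nB_{\le n}$. Enumerate the $C_n$ as tuples, each extending the previous one.

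We build a continuous chain of countable models $M_i$ and tuples $C_\eta$, with $C_\eta\equiv C_n$ when $\eta$ has length $n$. Start with $C_\emptyset\subseteq M_0$. At stage $i$, consider each increasing sequence $\eta$ of ordinals below $i$. By Lemma \ref{add}, put into $M_{i+1}$ a tuple $C_{\eta^\frown i}$ that extends $C_\eta$, has the required type, and satisfies $C_{\eta^\frown i}\ind_{C_\eta}M_i$. Let $p_\eta$ be the free extension of the copy of $\tp(a/C_n)$ over $C_\eta$ to the models that contain $C_\eta$.

A realization of $p_{\eta^\frown i}$ is independent from $M_i$ over $C_{\eta^\frown i}$, and hence over $C_\eta$. By stationarity, $p_{\eta^\frown i}\rest M_i=p_\eta\rest M_i$. However, the two types differ over $M_{i+1}$. Indeed, a realization of $p_\eta$ is independent from $C_{\eta^\frown i}$ over $C_\eta$, and a realization of $p_{\eta^\frown i}$ is not.

For limit $i$, choose $\eta_i$ increasing and cofinal in $i$. The types $p_{\eta_i\rest n}\rest M_{\eta_i(n)}$ increase with $n$, and their union lies in $S_{at}(M_i)$. Put a realization $u_i$ into $M_{i+1}$. This produces a ladder tree, contradicting Theorem \ref{ladderthm}. \done

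\section{The main theorem}\label{mainsec}

For countable models $M\prec N$ and a tuple $a$ with $Na$ atomic, write $a\ind_M N$ iff $a\ind_C N$ for some finite $C\subseteq M$. Say that $\tp(a/N)$ is a \emph{coheir} over $M$ iff its restriction to every finite subset of $N$ is realized in $M$. This is the relation of \cite{BG}, with finite sets in place of small models.

\begin{theorem}\label{main}
Suppose that $\M$ carries an independence relation and that $I(\aleph_1,K)<2^{\aleph_1}$. Let $M\prec N$ be countable models.
\begin{enumerate}
\item Every type in $S_{at}(M)$ is the free extension of a stationary type over a finite subset of $M$. In particular, $K$ is $\omega$-stable.
\item We have $a\ind_M N$ iff $\tp(a/N)$ is a coheir over $M$. Every type in $S_{at}(M)$ has exactly one such extension in $S_{at}(N)$.
\item $K$ has amalgamation in $\aleph_0$.
\end{enumerate}
\end{theorem}

\pf (1) Let $Ma$ be atomic. We may assume that $M\prec\M$ and that $a$ is in $\M$. By Theorem \ref{local}, there is a finite $C\subseteq M$ with $a\ind_C M$. By Theorem \ref{stat}, there is a tuple $b$ in $\M$ such that $a\ind_C b$ and $\tp(a/Cb)$ is stationary. We must move $b$ into $M$.

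For $b_1\equiv_C b$, let $q_{b_1}$ be the conjugate of $\tp(a/Cb)$ over $Cb_1$. Put $b_1\sim b_2$ iff $q_{b_1}$ and $q_{b_2}$ have the same free extension to $Cb_1b_2$. By stationarity, they then have the same free extension to every larger set. So $\sim$ is an $\Aut(\M/C)$-invariant equivalence relation.

Let $D\supseteq C$ be a finite subset of $M$. By $(E)$, choose $b_D\equiv_{Ca}b$ with $b_D\ind_{Ca}Db$. Since $b_D\ind_C a$, we get $b_D\ind_C aDb$. This has three consequences:
\[
b_D\ind_C b,\qquad a\ind_C bb_D,\qquad a\ind_C Db_D .
\]
The second shows that $b_D\sim b$. By the first and $(A)$, there is $b_0$ in $M$ with $b_0\sim b$. Fix such a $b_0$.

Now let $D\supseteq Cb_0$ be any finite subset of $M$. By the third consequence, $a$ realizes the free extension of $q_{b_D}$ to $Db_D$. Since $b_D\sim b_0$, this is also the free extension of $q_{b_0}$. Hence $\tp(a/M)$ is the free extension of $q_{b_0}$. There are only countably many isolated types over finite subsets of $M$, so $S_{at}(M)$ is countable.

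(2) Existence and uniqueness of an extension with $a\ind_M N$ follow from (1), by working over a large enough finite subset of $M$.

Suppose that $a\ind_M N$, and let $b$ be a tuple from $N$. By (1), choose a finite $C\subseteq M$ such that $a\ind_C N$, $b\ind_C M$, and $\tp(a/C)$ is stationary. Any $a'\equiv_C a$ in $M$ satisfies $a'\ind_C b$, and so $a'\equiv_{Cb}a$. Thus $\tp(a/N)$ is a coheir over $M$.

Conversely, suppose that $\tp(a/N)$ is a coheir over $M$, and fix a finite $C\subseteq M$ with $a\ind_C M$. Given $b$ from $N$, choose a finite $C'$ with $C\subseteq C'\subseteq M$ and $b\ind_{C'}M$. Some $a'$ in $M$ realizes $\tp(a/C'b)$, so $a\ind_{C'}b$. Since $a\ind_C C'$, we get $a\ind_C b$.

(3) Let $N_1,N_2\succ M$ be countable models. For each tuple $a$ from $N_1$, take the coheir extension of $\tp(a/M)$ to $N_2$. These types are compatible, by uniqueness. Their union gives a copy $N_1'$ of $N_1$ over $M$ such that $N_1'\cup N_2$ is atomic. Any countable model containing this set is an amalgam. \done

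We now turn to the hypothesis. Baldwin, Laskowski and Shelah define a rank $\rk(a/C)$ for tuples of $\M$, and call $K$ \emph{finitely ranked} iff it is always finite. Here $c$ is \emph{pseudo-algebraic} over a set iff every elementary submodel of $\M$ that contains the set also contains $c$.

\begin{fact}[{\cite[Sections 2 and 3]{BLS25}}]\label{rank}
Suppose that $\M$ has a proper elementary submodel.
\begin{enumerate}
\item For $n<\omega$, we have $\rk(a/C)\geq n$ iff there is a chain $M_0\prec\dots\prec M_n=\M$ with $C\subseteq M_0$ such that, for each $i<n$, some element of $M_{i+1}\setminus M_i$ is pseudo-algebraic over $M_ia$.
\item The rank does not increase when $C$ grows, and $\rk(a/C)=0$ iff $a$ is pseudo-algebraic over $C$.
\item If $K$ is finitely ranked, then $\rk(ab/C)=\rk(a/bC)+\rk(b/C)$, and for all $a,b,C$ there is $b'\equiv_C b$ with $\rk(a/Cb')=\rk(a/C)$.
\end{enumerate}
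\end{fact}

Let $\mathcal E$ be a countable set of $\Aut(\M)$-invariant equivalence relations on finite powers of $\M$. Adding their quotients and quotient maps gives a countable atomic structure $\M^{\mathcal E}$. It has the same automorphisms as $\M$, and its elementary submodels correspond to those of $\M$. Say that $K$ is \emph{finitely ranked with imaginaries} iff every $\M^{\mathcal E}$ is finitely ranked.

\begin{cor}\label{finrank}
If $K$ is finitely ranked with imaginaries, then $K$ is $\omega$-stable or $I(\aleph_1,K)=2^{\aleph_1}$.
\end{cor}

\pf If $\M$ has no proper elementary submodel, then every type in $S_{at}(\M)$ is realized in $\M$, and $K$ is $\omega$-stable. So we may use Fact \ref{rank}.

By part (1), the rank of a tuple of $\M$ over a finite subset of $\M$ can only increase with $\mathcal E$. There are countably many such pairs, and countable unions of the sets $\mathcal E$ are allowed. So there is a single $\mathcal E$ at which all these ranks take their largest values. Using these values, put
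\[
A\ind_C B\iff \rk(A/BC)=\rk(A/C).
\]
Axiom $(I)$ is clear, $(T)$ follows from part (2), and $(S)$ and $(E)$ follow from part (3).

For $(A)$, regard $\sim$ as an invariant relation on tuples that begin with a conjugate of $C$, and add it to $\mathcal E$. This does not change the ranks of real tuples. Let $c$ be the common class of $b$ and $b'$. It has rank $0$ over $Cb$ and over $Cb'$. By additivity, $b\ind_C b'$ implies that $\rk(c/C)=\rk(c/Cb')=0$. So the class meets every model containing $C$. Now apply Theorem \ref{main}. \done

By \cite[Theorem 5.4.2]{BLS25}, the rank is ordinal valued in any class with an uncountable model and fewer than $2^{\aleph_1}$ models in $\aleph_1$. So the case of Shelah's dichotomy not covered here is that of ordinal, but infinite, rank.

In the following examples, $A\ind_C B$ means $A\cap B\subseteq C$. They show that both non-structure theorems are needed.

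\begin{itemize}
\item {\bf Dense orders and the random graph.} Here $(F)$ holds, since there are only finitely many types over a finite set. The many models come from the ladder tree of Theorem \ref{stat}.

\item {\bf Colorings without monochromatic triangles.} Let $\M$ be the Fra\"iss\'e limit of the finite complete graphs whose edges are colored by $\omega$ with no monochromatic triangle. Amalgamating with new colors gives $(E)$ and shows that $(F)$ fails.

For $(A)$, suppose that $b\sim b'$ and $b\ind_C b'$. Let $b''\equiv_C b$ be joined to $b$, outside $C$, by distinct new colors. Then some tuple is related to both $b$ and $b''$ over $C$ as $b'$ is to $b$, so $b\sim b''$. Any two realizations of $\tp(b/C)$ have a common $b''$ of this kind, so $\sim$ has only one class.

This class has no model larger than the continuum, by the Erd\H{o}s--Rado theorem. It also fails amalgamation in $\aleph_0$. Two distinct types over $\M$ cannot be jointly realized if, for each color, there is a point that both types join by that color.
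\end{itemize}

Finally, we indicate where the hypothesis enters. Axiom $(A)$ is used only in the proof of Theorem \ref{main}(1), and Section \ref{laddersec} uses no axioms at all. The essential use of $(E)$ over \emph{all} finite sets is in Section 4. There, one index of a system is split over all the others, and this must remain possible after arbitrary witnesses have been added. When the rank is infinite, a type over a finite set need not have an extension of the same rank, and we do not know a substitute for this step.

\end{document}
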